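\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathrm N}
\newcommand{\Pp}{\mathscr P^+}
\newcommand{\Pm}{\mathscr P^-}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Det}{Det}

\title{Characterizing the scattered quadrinomials $\psi_{m,h,s}$ in $\F_{q^{2t}}[X]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Giannoni, Grimaldi, Longobardi and Timpanella found conditions under which the quadrinomials $\psi_{m,h,s}\in\F_{q^{2t}}[X]$ are scattered, and conjectured that these conditions are also necessary. We determine exactly which of these quadrinomials are scattered, for every odd $q$, every $t\ge5$ and every $s$ coprime to $2t$. The main step shows that the norm of $h$ over $\F_{q^t}$ must lie in $\F_q$. In this range, and up to a rescaling of $h$ that does not change the polynomial, the conjecture is true for $q\equiv3\pmod4$ and false for $q\equiv1\pmod 4$. For $t=3,4$ our characterization covers the elements $h$ with norm in $\F_q$.
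\end{abstract}

\noindent\textbf{Keywords:} Scattered polynomials; Linear sets; MRD codes; Character sums

\section{Introduction}

Let $q$ be a prime power, and write $\Tr_{q^n/q^d}$ and $\N_{q^n/q^d}$ for the trace and the norm of $\F_{q^n}$ over $\F_{q^d}$. A linearized polynomial $f=\sum a_iX^{q^i}\in\F_{q^n}[X]$ is \emph{scattered} if
\[
f(x)y-xf(y)\ne0\quad\text{for all $\F_q$-independent } x,y\in\F_{q^n}.
\]
Equivalently, the linear set $\{\langle(x,f(x))\rangle: x\in\F_{q^n}^*\}$ of $\PG(1,q^n)$ has the largest possible size $(q^n-1)/(q-1)$. By \cite{She}, this happens exactly when $\langle X,f\rangle_{\F_{q^n}}$ is a maximum rank distance (MRD) code of minimum distance $n-1$.

The following families contain scattered polynomials for infinitely many $n$; here $\gcd(s,n)=1$.
\begin{itemize}
\item[$(i)$] The monomials $X^{q^s}$ of pseudoregulus type \cite{BL}.
\item[$(ii)$] The Lunardon--Polverino binomials $X^{q^s}+\delta X^{q^{s(n-1)}}$ \cite{LP,She}.
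\item[$(iii)$] For $q$ odd, $n=2t\ge6$ and $(m,h)\in\F_{q^t}^*\times\F_{q^{2t}}^*$, the quadrinomials
\begin{equation}\label{psi}
\psi_{m,h,s}=m\big(X^{q^s}-h^{1-q^{s(t+1)}}X^{q^{s(t+1)}}\big)+X^{q^{s(t-1)}}+h^{1-q^{s(2t-1)}}X^{q^{s(2t-1)}},
\end{equation}
studied for $m=1$ in \cite{BZZ,LMTZ,LZ,NSZ,ZZ}, for $h\in\F_q$ in \cite{SZZ}, and in general in \cite{GGLT}.
\item[$(iv)$] The polynomials that Giannoni \cite{Gia} recently obtained from semilinear maps of $\F_{q^t}^2$.
\end{itemize}

This paper is about family $(iii)$. Put
\[
\nu=\N_{q^{2t}/q^t}(h),\qquad \mathscr P^{\pm}=\{w^{q^s\pm1}: w\in\ker\Tr_{q^{2t}/q^t}\}\subseteq\F_{q^t}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{GGLT}}]\label{old}
Let $q$ be odd and $t\ge3$. If $t$ is even or $q\equiv1\pmod4$, assume that $\nu=\pm1$ and $m\notin\Pp\cup\Pm$. Otherwise, assume either that $\nu=-1$ and $m\in\Pp$, or that $\nu=1$, $h^2\ne-1$ and $m\notin\Pp\cup\Pm$. Then $\psi_{m,h,s}$ is scattered.
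\end{theorem}

Conjecture 6.3 of \cite{GGLT} asserts the converse. (In the polynomial displayed there, $t-1$ and $t+1$ are interchanged; we read the conjecture as a statement about \eqref{psi}.) Partial converses, all with $h\in\F_{q^t}$ and $\nu\in\F_q$, are \cite[Proposition 2.4]{SZZ} and \cite[Theorem 6.1]{GGLT}. We prove a necessary and sufficient condition.

\begin{theorem}\label{main}
Let $q$ be an odd prime power, $t\ge5$, $\gcd(s,2t)=1$ and $(m,h)\in\F_{q^t}^*\times\F_{q^{2t}}^*$. Then $\psi_{m,h,s}$ is scattered if and only if all of the following hold:
\begin{itemize}
\item[$i)$] $\nu\in\F_q$;
\item[$ii)$] $m\notin\Pm$ and $\nu m\notin\Pp$;
\item[$iii)$] $t$ is even or $h^q\ne-h$.
\end{itemize}
For $t\in\{3,4\}$, the same equivalence holds for every $h$ satisfying $i)$.
\end{theorem}

The closest earlier work besides \cite{GGLT} is \cite{Gia}. When $i)$ and $iii)$ hold, $\psi_{m,h,s}$ is a rescaling of one of the quadrinomials in \cite[Theorem 1.3]{Gia} (Remark~\ref{rem}). That part of Theorem~\ref{main} can therefore also be derived from \cite{Gia}, and we claim no new family of scattered polynomials. Our main contribution is the necessity of $i)$, which excludes all but a fraction $(q-1)/(q^t-1)$ of the values of $h$. Non-existence results based on the Weil bounds usually need $s$ to be small or $q$ to be large; see \cite{PZZ,BGGM} for binomials. We need neither assumption. The case $t\in\{3,4\}$ with $\nu\notin\F_q$ remains open.

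\medskip
\noindent\textbf{Outline.} Section~\ref{s:pre} rewrites the scatteredness condition and solves an auxiliary semilinear system. Section~\ref{s:proof} proves Theorem~\ref{main} in three cases: $\nu\in\F_q$; $\nu\notin\F_q$ with $t$ odd; and $\nu\notin\F_q$ with $t$ even. Section~\ref{s:conj} returns to the conjecture. The value $t=6$ needs a separate count, which is given in the Appendix.

\section{Preliminary Results}\label{s:pre}

Throughout, $q$ is odd, $t\ge3$, $\gcd(s,2t)=1$, $mh\neq0$ and $\psi=\psi_{m,h,s}$. We write
\[
K=\F_{q^t},\quad F=\F_{q^{2t}},\quad M=q^t,\quad x^\sigma=x^{q^s},\quad \bar x=x^{q^t}=x^{\sigma^t}.
\]
Fix $\omega\in F^*$ with $\bar\omega=-\omega$. Then $\ker\Tr_{q^{2t}/q^t}=\omega K$, and $\omega^2$ is a nonsquare of $K$. Define
\[
S(x)=\frac{x^\sigma}{h}-\frac{\bar x^\sigma}{\bar h^\sigma},\qquad T(x)=\frac xh+\frac{\bar x}{h^\sigma},
\]
so that $\psi(x)=h\big(mS(x)+T(x)^{\sigma^{-1}}\big)$. For $x,y\in F$ put
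\[
u=\frac{x^\sigma y}{h},\qquad v=\frac{\bar x^\sigma y}{\bar h^\sigma},\qquad \alpha=u-v=S(x)y,\qquad \beta=u+\bar v=x^\sigma T(y).
\]
Over $K$, these four functions are $\sigma$-semilinear in $x$ and linear in $y$. The corresponding capital letters $U,V,A,B$ denote their alternating parts: $U(x,y)=u(x,y)-u(y,x)$, and so on. Thus $A=U-V$ and $B=U+\bar V$. Finally, let $w=x\bar y-\bar xy\in\omega K$. It vanishes exactly when $x,y$ are $K$-dependent.

\begin{lemma}\label{basic}
\begin{itemize}
\item[$(i)$] $\psi$ is not scattered if and only if $(mA)^\sigma=B$ for some $\F_q$-independent $x,y$.
\item[$(ii)$] $\alpha-\beta$ and $A-B$ lie in $K$. If $A\in K$, then $AB=U\bar U-V\bar V$.
\item[$(iii)$] $\nu u\bar u=\nu^\sigma v\bar v$ and $\nu U\bar U-\nu^\sigma V\bar V=w^{1+\sigma}$.
\item[$(iv)$] $h^\sigma\bar V\xi-hU\bar\xi=w\xi^\sigma$ for $\xi\in\{x,y\}$.
\item[$(v)$] If $\nu\notin\F_q$, then $S$ and $T$ are bijective. If $\nu\in\F_q$, their kernels have dimension one over $K$, and they coincide if and only if $t$ is odd and $h^q=-h$.
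\end{itemize}
\end{lemma}

\begin{proof}
We have $\psi(x)y-x\psi(y)=h(mA-B^{\sigma^{-1}})$, which gives $(i)$. Next, $\alpha-\beta=-(v+\bar v)$ and $A-B=-(V+\bar V)$. If $A\in K$, then $U\bar U-V\bar V=A(A+V+\bar V)=AB$. This proves $(ii)$. Both $(iii)$ and $(iv)$ follow by expanding, using $hU=x^\sigma y-xy^\sigma$ and $h^\sigma\bar V=x^\sigma\bar y-\bar xy^\sigma$.

For $x\ne0$, $S(x)=0$ means $(x/\bar x)^\sigma=h/\bar h^\sigma$, and $T(x)=0$ means $x/\bar x=-h/h^\sigma$. Both right-hand sides have norm $\nu^{1-\sigma}$ over $K$. By Hilbert's Theorem 90, each equation is solvable exactly when $\nu\in\F_q$. In that case the kernels coincide if and only if $h^{\sigma^2}=-\bar h$. This equation forces $h^{\sigma^4}=h$, so $h\in\F_{q^{\gcd(4,2t)}}$. For odd $t$ it is therefore equivalent to $h^q=-h$. For even $t$ it is impossible, because then $h^{\sigma^2}=\bar h$. This is clear if $t\equiv2\pmod4$; if $4\mid t$, then $\bar h=h$ and $h^2=\nu$, so $h\in\F_{q^2}$.
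\end{proof}

\begin{lemma}\label{scale}
Let $d=\gcd(2,t)$. Suppose that $x,y$ are $\F_q$-independent, that $A\in K$, and that $\N_{q^t/q^d}((mA)^\sigma)=\N_{q^t/q^d}(B)$. Then $\psi$ is not scattered.
\end{lemma}

\begin{proof}
If $A=B=0$, apply Lemma~\ref{basic}$(i)$. Otherwise $B/(mA)^\sigma=\lambda^{\sigma^2-1}$ for some $\lambda\in K^*$, because $\sigma^2$ generates the Galois group of $K$ over $\F_{q^d}$. Replacing $(x,y)$ by $(\lambda x,\lambda y)$ multiplies $A$ and $B$ by $\lambda^{1+\sigma}$, and gives $(mA)^\sigma=B$.
\end{proof}

Let $\chi$ be the quadratic character of $K$, with $\chi(0)=0$. We use the Weil bounds in the following form; see \cite{LN,Sch}.

\begin{theorem}\label{weil}
\begin{itemize}
\item[$(i)$] If $G$ is a squarefree binary form of degree $2g+2$ over $K$, then the sum of $\chi(G)$ over $\PG(1,K)$ has absolute value at most $2g\sqrt M$.
\item[$(ii)$] Let $a,b,c\in K$ be distinct, let $\chi_1,\chi_2,\chi_3$ be multiplicative characters of $K$, and let $\varphi$ be an additive character. Each of the sums
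\[
\sum_{\theta\ne a,b,c}\chi_1(\theta-a)\chi_2(\theta-b)\chi_3(\theta-c),\qquad \sum_{\theta\ne a,b}\chi_1(\theta-a)\chi_2(\theta-b)\varphi(\theta)
\]
has absolute value at most $2\sqrt M$, unless its three characters are all trivial.
\end{itemize}
\end{theorem}

The next result is used for odd $t$. Its proof is a moment computation for a family of quadratic forms, and it leads to two curves whose genus does not depend on $s$.

\begin{prop}\label{system}
Let $t\ge5$ be odd, and let $a,b,c,d\in K^*$ satisfy $ad-bc=1$. For some $\lambda\in K^*$, the system
\begin{equation}\label{sys}
x^\sigma=a\lambda x+by/\lambda,\qquad y^\sigma=c\lambda x+dy/\lambda
\end{equation}
has two $K$-independent solutions in $K^2$.
\end{prop}

\begin{proof}
The solutions are the fixed vectors of a $\sigma$-semilinear map, so $\F_q$-independent solutions are $K$-independent. Hence the solution space has $\F_q$-dimension $r(\lambda)\le2$. The system is equivalent to $y=\lambda(x^\sigma-a\lambda x)/b$ and $y^\sigma=(dx^\sigma-\lambda x)/b$. Eliminating $y$, we see that $r(\lambda)$ is the dimension of the radical of the quadratic form
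\[
Q_\lambda(x)=\Tr_{q^t/q}\big((a\lambda^2x^2-2\lambda x^{1+\sigma}+dx^{2\sigma})/b\big).
\]
For $\varepsilon=\pm1$ we compute $E_\varepsilon=\sum_{\lambda\in K^*}(\varepsilon q)^{r(\lambda)}$.

Choose $e\in\F_q^*$ with $\chi(e)=\varepsilon$, which is possible as $t$ is odd. Let $\varphi_0$ be a nontrivial additive character of $\F_q$, and let $\varphi=\varphi_0\circ\Tr_{q^t/q}$. Diagonalizing $Q_\lambda$ gives
\[
\sum_{x_1,x_2\in K}\varphi_0\big(Q_\lambda(x_1)-eQ_\lambda(x_2)\big)=q^{2r(\lambda)}(\varepsilon q)^{t-r(\lambda)}=\varepsilon M(\varepsilon q)^{r(\lambda)}.
\]
Fix a representative $\mathbf x=(x_1,x_2)$ of each point of $\PG(1,K)$, and put
\[
n=x_1^2-ex_2^2,\qquad \tau=x_1^{1+\sigma}-ex_2^{1+\sigma},\qquad C_{\mathbf x}=(any_1^2-2\tau y_1y_2+dn^\sigma y_2^2)/b.
\]
At the vector $\rho\mathbf x$, the summand above equals $\varphi(C_{\mathbf x})$ with $(y_1,y_2)=(\lambda\rho,\rho^\sigma)$. As $\lambda$ and $\rho$ run through $K^*$, so do $y_1$ and $y_2$, independently. Hence
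\[
\varepsilon ME_\varepsilon=M-1+\sum_{\mathbf x}\sum_{y_1y_2\ne0}\varphi(C_{\mathbf x}).
\]
We complete the inner sum. Summed over all $\mathbf x$, each of the axes $y_1=0$ and $y_2=0$ contributes $(1+\varepsilon)M$, and the origin contributes $M+1$. Therefore
\begin{equation}\label{E}
\varepsilon ME_\varepsilon=-2\varepsilon M+\sum_{\mathbf x}\sum_{y_1,y_2\in K}\varphi(C_{\mathbf x}).
\end{equation}
The form $C_{\mathbf x}$ is zero exactly at the $1+\varepsilon$ points with $n=0$, and there the inner sum is $M^2$. If $C_{\mathbf x}$ has rank two, the inner sum is $M\chi(\tau^2-adn^{1+\sigma})$. If it has rank one, the inner sum changes sign when $\varphi_0(z)$ is replaced by $\varphi_0(e_0z)$, with $e_0\in\F_q$ a nonsquare. Averaging \eqref{E} over these two characters gives
\[
\varepsilon E_\varepsilon=(1+\varepsilon)M-2\varepsilon+\Sigma_\varepsilon,\qquad \Sigma_\varepsilon=\sum_{\mathbf x:\,n\ne0}\chi(\tau^2-adn^{1+\sigma}).
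\]

Let $X_\pm=x_1\pm\sqrt e\,x_2$. The map $\mathbf x\mapsto z=X_+/X_-$ sends the points with $n\neq0$ bijectively onto the subgroup of order $M-\varepsilon$ of $F^*$. Moreover, $n^{1+\sigma}$ is a square, and
\[
4\tau^2/n^{1+\sigma}=z^{q^s-\varepsilon}+z^{-(q^s-\varepsilon)}+2.
\]
Since $\gcd(q^s-\varepsilon,M-\varepsilon)=q-\varepsilon$, replacing the exponent $q^s-\varepsilon$ by $j=q-\varepsilon$ does not change $\Sigma_\varepsilon$. So $\Sigma_\varepsilon$ is the sum of $\chi(G)$ over the points with $n\ne0$, where
\[
G=(X_+^j+X_-^j)^2-4ad\,(X_+X_-)^j\in K[x_1,x_2].
\]
The form $G$ is squarefree, because $ad\ne0,1$ and $j$ is prime to $q$. It takes a nonzero square value at each point with $n=0$. By Theorem~\ref{weil}$(i)$, we get $\Sigma_\varepsilon=H_\varepsilon-(1+\varepsilon)$ with $|H_\varepsilon|\le2(q-\varepsilon-1)\sqrt M$. Thus
\[
E_1=2M-4+H_1,\qquad E_{-1}=-2-H_{-1}.
\]

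The quantity $(q+1)q^r+(q-1)(-q)^r-2q$ vanishes for $r=0,1$. Its sum over $r=r(\lambda)$, $\lambda\in K^*$, is
\[
(q+1)E_1+(q-1)E_{-1}-2q(M-1)\ \ge\ 2M-4q-2-4(q^2-q-1)\sqrt M.
\]
As $\sqrt M\ge q^{5/2}\ge2q^2-2q$, this is at least $4\sqrt M-4q-2>0$. Hence $r(\lambda)=2$ for some $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Theorem~\ref{main} is the union of Theorems~\ref{t:Fq}, \ref{t:odd} and \ref{t:even} below. We begin with an obstruction that holds for every $h$. Note that $m\in\Pm$ if and only if $(mj)^\sigma=j$ for some $j\in\omega K^*$; indeed, this equation says that $m=z^{\sigma-1}$ with $z=j^{-\sigma^{-1}}$.

\begin{prop}\label{Pminus}
If $t\ge3$ and $m\in\Pm$, then $\psi$ is not scattered.
\end{prop}

\begin{proof}
Take $j$ as above, and let $D=(mA)^\sigma-B$. This is an alternating $\F_q$-bilinear map. Since $(mA)^\sigma/j=(A/j)^\sigma$ and $(A-B)/j\in\omega K$, we have $\Tr_{q^{2t}/q}(D/j)=0$. So $D$ takes its values in an $\F_q$-hyperplane $H$ of $F$.

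For $\ell$ in the dual space of $H$, the Pfaffian of $\ell\circ D$ is a form of degree $t$ in $2t-1$ variables. By the Chevalley--Warning theorem it vanishes at some $\ell\ne0$. Let $x\neq0$ lie in the radical of $\ell\circ D$. Then $y\mapsto D(x,y)$ has rank at most $2t-2$, so it vanishes at some $y\notin\F_qx$. Now apply Lemma~\ref{basic}$(i)$.
\end{proof}

\subsection{Case $\N_{q^{2t}/q^t}(h)\in\F_q$}

\begin{theorem}\label{t:Fq}
Let $t\ge3$ and $\nu\in\F_q$. Then $\psi$ is scattered if and only if conditions $ii)$ and $iii)$ of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}$(ii)$ and $(iii)$,
\begin{equation}\label{AB}
A\in K\quad\Longrightarrow\quad \nu AB=w^{1+\sigma}.
\end{equation}
Also, if $y=\gamma x$ with $\gamma\in K$, then
\begin{equation}\label{dep}
A=(\gamma-\gamma^\sigma)\,xS(x),\qquad B=(\gamma-\gamma^\sigma)\,x^\sigma T(x).
\end{equation}

Assume $ii)$ and $iii)$, and let $(mA)^\sigma=B$ with $x\ne0$. The element $j=A-\bar A=B-\bar B$ satisfies $(mj)^\sigma=j$. Since $m\notin\Pm$, we get $j=0$, that is, $A\in K$. If $A\ne0$, then \eqref{AB} gives $(\nu m)^\sigma=(w/A)^{1+\sigma}$, so $\nu m\in\Pp$, a contradiction. Hence $A=B=w=0$, and $y=\gamma x$ with $\gamma\in K$. By Lemma~\ref{basic}$(v)$, $S(x)$ and $T(x)$ are not both zero, so \eqref{dep} gives $\gamma\in\F_q$. Thus $\psi$ is scattered.

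For the converse, fix $\gamma\in K\setminus\F_q$. If $iii)$ fails, take $x\neq 0$ in $\ker S=\ker T$ and $y=\gamma x$; then $A=B=0$. If $m\in\Pm$, use Proposition~\ref{Pminus}. It remains to treat $\nu m\in\Pp$ when $iii)$ holds. Choose a basis of $F$ with $e_1\in\ker S$ and $e_2\in\ker T$. By Lemma~\ref{basic}$(ii)$, $e_2S(e_2)=(\alpha-\beta)(e_2,e_2)\in K^*$. For $\kappa\in K^*$, let $x=\kappa e_1+e_2$ and $y=\kappa\gamma^\sigma e_1+\gamma e_2$. Then
\[
A=(\gamma-\gamma^\sigma)\,e_2S(e_2)\in K^*,\qquad w=\kappa(\gamma-\gamma^\sigma)(e_1\bar e_2-\bar e_1e_2).
\]
So $w/A$ runs through $\omega K^*$ as $\kappa$ varies, and we can arrange that $(w/A)^{1+\sigma}=\nu m^\sigma$. Then \eqref{AB} gives $B=(mA)^\sigma$.
\end{proof}

\begin{remark}\label{rem}
Suppose that $i)$ and $iii)$ hold, take $e_1,e_2$ as above, and put $z=e_1/e_2$. Since $e_2S(e_2)$ and $e_1^\sigma T(e_1)$ lie in $K^*$, a comparison of kernels and images shows that $\psi(e_2X/\omega)$ is a constant multiple of
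\[
\Tr_{q^{2t}/q^t}(\bar zX)^{\sigma}+c\bar z\,\Tr_{q^{2t}/q^t}(X)^{\sigma^{-1}}
\]
for some $c\in K^*$. These are the quadrinomials of \cite[Theorem 1.3]{Gia}. The splitting of the scatteredness equation into two components over $K$ is also used in \cite{Gia,GGLT}.
\end{remark}

\subsection{Case $\N_{q^{2t}/q^t}(h)\notin\F_q$ with $t$ odd}

We start with a computation valid for all $t$. A pair $(U,V)\in F^2$ with $U-V\in K$ can be written uniquely as
\begin{equation}\label{coord}
2U=B+A+Y\omega,\qquad 2V=B-A+Y\omega,\qquad A,B,Y\in K,
\end{equation}
and then $A=U-V$ and $B=U+\bar V$. If $\nu\notin\F_q$, the equation $\nu U\bar U=\nu^\sigma V\bar V$ becomes
\begin{equation}\label{conic}
A^2+2c_0AB+B^2=\omega^2Y^2,\qquad c_0=\frac{\nu+\nu^\sigma}{\nu-\nu^\sigma}\ne\pm1 .
\end{equation}
This is a nondegenerate conic.

\begin{theorem}\label{t:odd}
If $t\ge5$ is odd and $\nu\notin\F_q$, then $\psi$ is not scattered.
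\end{theorem}

\begin{proof}
To $(U,V)\in F^2$ attach the $K$-linear map $Z_{U,V}:\xi\mapsto(h^\sigma\bar V\xi-hU\bar\xi)/\omega$. This identifies $F^2$ with $\mathrm{End}_K(F)$. The pairs with $U-V\in K$ form a projective plane $\Pi$ over $K$, with coordinates $(A:B:Y)$. The singular maps in $\Pi$ form the conic $\mathcal C$ given by \eqref{conic}. In particular, $Z_0=(0:0:1)$ is invertible.

\smallskip\noindent\textbf{Step 1: the bad points of $\mathcal C$.}
We can write $\Pi=\{Z:\operatorname{tr}(\Theta Z)=0\}$ for some $\Theta\neq0$. The map $\Theta$ is invertible, since otherwise the line $\{Z:\Theta Z=0\}$ would lie in $\mathcal C$. For $Z\in\mathcal C$ the map $\Theta Z$ is nilpotent, so $\im Z=\Theta^{-1}(\ker Z)$. Hence a point of $\mathcal C$ is determined by its kernel $Ke$. Call the point \emph{bad} if $e^\sigma\in KZ_0(e)$ or $e^\sigma\in K\Theta^{-1}(e)$.

Each of these conditions says that $Ke$ is fixed by a given bijective $\sigma$-semilinear map. Such a map fixes at most $q+1$ points of $\PG(1,K)$: if it fixes three, it acts as $z\mapsto z^\sigma$ in a suitable coordinate. So there are at most $2(q+1)$ bad points.

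\smallskip\noindent\textbf{Step 2: a good secant.}
The line $B=\delta A$ passes through $Z_0$. It meets $\mathcal C$ in two points when $\delta^2+2c_0\delta+1$ is a nonsquare. Consider the elements $\delta=m\lambda^{q-1}$ with $\lambda\in K^*$. The polynomial $m^2\lambda^{2(q-1)}+2c_0m\lambda^{q-1}+1$ is squarefree. By Theorem~\ref{weil}$(i)$, it takes a nonsquare value for at least $\frac12\big(M-1-2(q-1)-2(q-2)\sqrt M\big)$ values of $\lambda$. Since $(M-1)/(q-1)>q^{3/2}\sqrt M>5\sqrt M$, the number of secants obtained is at least
\[
\frac{M-1}{2(q-1)}-1-\sqrt M>\frac32\sqrt M-1>2(q+1).
\]
So there is $\delta$ with $\N_{q^t/q}(\delta)=\N_{q^t/q}(m)$ such that $B=\delta A$ meets $\mathcal C$ in two points $Z_1,Z_2$, neither of which is bad.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $\ker Z_1=Ke_2$ and $\ker Z_2=Ke_1$. The invertible map $Z_0$ is a combination of $Z_1$ and $Z_2$. Hence $e_1,e_2$ is a basis of $F$, and so is $Z_1(e_1),Z_2(e_2)$. Write
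\[
Z_1(e_1)=ae_1^\sigma+ce_2^\sigma,\qquad Z_2(e_2)=be_1^\sigma+de_2^\sigma,
\]
and scale $Z_2$ so that $ad-bc=1$. The vector $Z_1(e_1)$ is proportional to both $Z_0(e_1)$ and $\Theta^{-1}(e_2)$. Since neither point is bad, $ac\ne0$. In the same way, $bd\ne0$.

For $Z=\lambda Z_1+\lambda^{-1}Z_2$, the equation $\xi^\sigma=Z(\xi)$, written in the basis $e_1,e_2$, is the system \eqref{sys}. By Proposition~\ref{system}, for some $\lambda$ it has two $K$-independent solutions $x,y\in F$. Lemma~\ref{basic}$(iv)$ then gives
\[
Z_{U(x,y),V(x,y)}=(w/\omega)Z.
\]
Hence $A(x,y)\in K$ and $B(x,y)=\delta A(x,y)$, and Lemma~\ref{scale} applies.
\end{proof}

\subsection{Case $\N_{q^{2t}/q^t}(h)\notin\F_q$ with $t$ even}

In this subsection $\N$ and $\Tr$ denote the norm and the trace of $K$ over $\F_{q^2}$. Given a $K$-basis $e_1,e_2$ of $F$ and $g\in\{u,v,\alpha,\beta\}$, put $g_{ij}=g(e_i,e_j)$. We define $g'$ and $g''$ in one of three ways:
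\[
\text{(I)}\ g'=g_{11},\ g''=g_{22};\qquad \text{(II)}\ g'=g_{12},\ g''=g_{21};\qquad \text{(III)}\ g'=g_{12}+g_{21},\ g''=g_{11}.
\]
The basis is \emph{admissible} of the given type if $\alpha',\alpha''\in K$. Then also $\beta',\beta''\in K$. All $\alpha_{ij}$ and $\beta_{ij}$ are nonzero, because $S$ and $T$ are bijective.

\begin{lemma}\label{basis}
If $t$ is even and $\nu\notin\F_q$, there is an admissible basis with $\alpha'\beta''\ne\alpha''\beta'$.
\end{lemma}

\begin{proof}
\textbf{Step 1: admissible bases exist.}
The map $\Phi(x)=\overline{S(x)}$ is bijective and $\sigma$-semilinear, and $\alpha(x,y)=\overline{\Phi(x)}\,y$. The $K$-linear map $\Phi^t$ commutes with $\Phi$, so its characteristic polynomial has coefficients in $\F_q$. Its eigenvalues therefore lie in $\F_{q^2}\subseteq K$, and $\Phi$ sends the $\mu$-eigenspace to the $\mu^q$-eigenspace.

If the eigenvalues are distinct, a basis of eigenvectors is admissible. Its type is I if they lie in $\F_q$, and II otherwise. If $\Phi^t=\mu$ is scalar, choose $\lambda\in K^*$ with $\N_{q^t/q}(\lambda)=\mu$. Then $(\lambda^{-1}\Phi)^t=1$, so $\lambda^{-1}\Phi$ fixes a basis, which has type I. In the remaining case, $J=\Phi^t-\mu$ is nonzero and nilpotent for some $\mu\in\F_q$, and it commutes with $\Phi$. Take a basis with $Je_2=e_1$. Then $\Phi(e_1)=\lambda e_1$ and $\Phi(e_2)=\lambda e_2+\lambda'e_1$ with $\lambda,\lambda'\in K$, so this basis has type III.

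\smallskip\noindent\textbf{Step 2: the degenerate case.}
Suppose that an admissible basis satisfies $(\alpha',\beta')=\lambda(\alpha'',\beta'')$ with $\lambda\in K$. Put $p=e_1e_2$ in types I and II, and $p=e_1^2$ in type III. We claim that
\begin{equation}\label{claim}
p^{1+\sigma}/h^2\in K,\qquad (p/\bar p)^\sigma\,\bar h^{2\sigma}/h^2=\nu^{\sigma-1}.
\end{equation}

In types I and II, both $(u',v')$ and $(u'',v'')$ lie on the conic \eqref{conic}, by Lemma~\ref{basic}$(iii)$. So $(u',v')$ equals $\lambda(u'',v'')$ or $\lambda(\bar u'',\bar v'')$. The first option is impossible, because $u(x,y)/v(x,y)$ determines $Kx$. Hence $u'u''\in K$ and $u'u''/(v'v'')=\nu^{\sigma-1}$. This is \eqref{claim}.

In type III, adding a $K$-multiple of $e_1$ to $e_2$ preserves our assumptions, so we may suppose that $r=e_2/e_1\in\omega K$. Then $u'=(r+r^\sigma)u''$ and $v'=(r-r^\sigma)v''$. By \eqref{coord}, the elements $u'-\lambda u''$ and $v'-\lambda v''$ are equal to the same $j\in\omega K$. Thus
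\[
j/u''=r+r^\sigma-\lambda,\qquad j/v''=r-r^\sigma-\lambda.
\]
These two elements are different, so $j\ne0$. They have the same trace over $K$, so
\[
\frac{u''-\bar u''}{u''\bar u''}=\frac{v''-\bar v''}{v''\bar v''}.
\]
Here the numerators are equal, while the ratio of the denominators is $\nu^{\sigma-1}\neq1$. Hence $u'',v''\in K$ and $(u''/v'')^2=\nu^{\sigma-1}$, which is again \eqref{claim}.

With $\eta=h/\bar h$ and $\zeta=p/\bar p$, the relations \eqref{claim} read $\zeta^{1+\sigma}=\eta^2$ and $\zeta^\sigma=\eta^{1+\sigma}$. Therefore
\begin{equation}\label{eta}
\zeta=\eta^{1-\sigma}\qquad\text{and}\qquad\eta^{1+\sigma^2}=1.
\end{equation}
If $\eta^{1+\sigma^2}\ne1$, the lemma follows.

\smallskip\noindent\textbf{Step 3: $\eta^{1+\sigma^2}=1$.}
Put $z=\eta^{(1-q^s)/2}$. Choose $e_1$ with $e_1/\bar e_1=z$, and let $e_2=\omega e_1$. Then
\[
u_{ij}/\bar u_{ij}=(-1)^{i+j}z^{1+\sigma}/\eta,\qquad (z^{1+\sigma}/\eta)^2=1,\qquad u_{ij}v_{ij}/(\bar u_{ij}\bar v_{ij})=z^2\eta^{\sigma-1}=1.
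\]
So $u_{ij},v_{ij}\in K$, either for both pairs with $i=j$ or for both pairs with $i\ne j$. The basis is thus admissible of type I or II. It has $\zeta=-\eta^{1-\sigma}$, so \eqref{eta} fails, and the basis is as required.
\end{proof}

\begin{theorem}\label{t:even}
If $t\ge6$ is even and $\nu\notin\F_q$, then $\psi$ is not scattered.
\end{theorem}

\begin{proof}
Take a basis as in Lemma~\ref{basis}, and $\epsilon\in\F_{q^2}^*$ with $\epsilon^q=-\epsilon$. According to the type, consider the following $\F_q$-independent pairs, where $\kappa\in K$, and $\kappa\neq0$ in type II:
\[
\begin{array}{c|c|c|c|c}
\text{type}&x&y&\theta&c\\ \hline
\text{I}&e_1+\kappa e_2&\epsilon(e_1-\kappa e_2)&\kappa^{1+\sigma}&2\epsilon\\
\text{II}&e_1&\kappa e_2&\kappa^{\sigma-1}&\kappa\\
\text{III}&e_1&\kappa e_1+\epsilon e_2&(\kappa^\sigma-\kappa)/\epsilon&\epsilon
\end{array}
\]
In each case $A=c(\alpha'-\theta\alpha'')$ and $B=c(\beta'-\theta\beta'')$, and these lie in $K$. Define
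\[
P(\theta)=m(\alpha'-\theta\alpha''),\qquad R(\theta)=\beta'-\theta\beta'',
\]
and in types I and III multiply both polynomials by the constant $c$. Then $P$ and $R$ have degree one and distinct roots, and these roots are nonzero in types I and II.

As $\kappa$ varies, $\theta$ takes exactly the values allowed by the first condition in the relevant line of \eqref{goal}. In type II we also have $\N(\theta)=\N(\kappa)^{q-1}$. By Lemma~\ref{scale}, it is therefore enough to find $\theta\in K$ with
\begin{equation}\label{goal}
\begin{array}{lll}
\text{(I)}&\N(\theta)\in\F_q,&\N(R(\theta))=\N(P(\theta))^q;\\[2pt]
\text{(II)}&\N(\theta)^{q+1}=1,&\N(R(\theta))=\N(\theta)\,\N(P(\theta))^q;\\[2pt]
\text{(III)}&\Tr(\theta)\in\F_q,&\N(R(\theta))=\N(P(\theta))^q.
\end{array}
\end{equation}
For $t=6$ this is done in the Appendix.

Let $t\ge8$. Exclude the roots of $P$ and $R$, and also $0$ in types I and II. Then \eqref{goal} says that $\theta$ has trivial image in $\mathcal G=\mathcal G_0\times\F_{q^2}^*$. Here the first component is $\N(\theta)\in\F_{q^2}^*/\F_q^*$, or $\N(\theta)^{q+1}\in\F_q^*$, or $\Tr(\theta)\in\F_{q^2}/\F_q$. The second component is the quotient of the two sides of the second condition.

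Summing a character of $\mathcal G$ over the images of these $\theta$ gives, up to a root of unity, one of the sums in Theorem~\ref{weil}$(ii)$. For a nontrivial character of $\mathcal G$, the three characters in that sum are not all trivial. Indeed, if it is nontrivial on $\F_{q^2}^*$, then the factor at the root of $R$ is nontrivial; otherwise the factor coming from $\mathcal G_0$ is. So the number of solutions is at least
\[
\big(M-3-2(|\mathcal G|-1)\sqrt M\big)/|\mathcal G|.
\]
This is positive, because $2|\mathcal G|\le2(q+1)(q^2-1)<q^4\le\sqrt M$.
\end{proof}

\section{Consequences for the conjecture}\label{s:conj}

Replacing $h$ by $\lambda h$, with $\lambda\in\F_q^*$, leaves $\psi_{m,h,s}$ unchanged and multiplies $\nu$ by $\lambda^2$. Conversely, for fixed $s$, the polynomial determines $m$ and $h\F_q^*$. So the conjecture of \cite{GGLT} has to be understood up to this rescaling. Say that $(m,h)$ is \emph{covered} if some pair $(m,\lambda h)$ satisfies the hypotheses of Theorem~\ref{old}.

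\begin{cor}
\begin{itemize}
\item[$(i)$] If $q\equiv3\pmod4$ and $t\ge5$, then $\psi_{m,h,s}$ is scattered if and only if $(m,h)$ is covered.
\item[$(ii)$] If $q\equiv1\pmod4$ and $t\ge3$, there are pairs $(m,h)$ that are not covered and for which $\psi_{m,h,s}$ is scattered.
\end{itemize}
\end{cor}

\begin{proof}
The set $\Pp\setminus\{0\}$ is a coset of $\{\lambda^{1+\sigma}:\lambda\in K^*\}$. This group contains $\F_q^*$ if $t$ is even, and it is the group of squares if $t$ is odd.

$(i)$ Covered pairs give scattered polynomials by Theorem~\ref{old}. Conversely, let $\psi$ be scattered. By Theorem~\ref{main} we have $\nu\in\F_q^*$, and we can rescale $h$ so that $\nu=\pm1$. If $t$ is even or $\nu=1$, condition $ii)$ says that $m\notin\Pp\cup\Pm$. If $t$ is odd and $\nu=1$, condition $iii)$ gives $h^2\ne-1$. If $t$ is odd and $\nu=-1$, then $-m\notin\Pp$, so $m\in\Pp$.

$(ii)$ Let $\nu$ be a nonsquare of $\F_q$. Among the $q^t+1$ elements of norm $\nu$, choose $h$ with $h^q\ne-h$. Condition $ii)$ excludes at most $(M-1)/2+(M-1)/(q-1)<M-1$ values of $m\in K^*$. Any other $m$ gives a scattered polynomial. The pair $(m,h)$ is not covered, because $\pm1$ are squares in $\F_q$.
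\end{proof}

For $t\in\{3,4\}$ and $\nu\notin\F_q$, Proposition~\ref{Pminus} is the only obstruction we have proved. This leaves the following problem.

\begin{question}
Is condition $i)$ of Theorem~\ref{main} necessary for $t=3$ and $t=4$?
\end{question}

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Appendix}

We solve \eqref{goal} for $t=6$. Put $Q=q^2$, so that $K=\F_{Q^3}$, and write $X^\#=X^{Q+Q^2}$. Let $\mathcal F$ be the $\F_Q$-space of functions on $K^2$ of the form
\[
\ell(X,Y)=a\N(X)+\Tr(bX^\#Y)+\Tr(cXY^\#)+d\N(Y),\qquad a,d\in\F_Q,\ b,c\in K.
\]
Each $\ell$ can be written as $\ell(\mathbf x)=\tilde\ell(\mathbf x,\mathbf x^Q,\mathbf x^{Q^2})$ for a unique trilinear form $\tilde\ell$ on $K^2$. The space $\mathcal F$ is invariant under $\GL(2,K)$, and $\ell(\lambda\mathbf x)=\N(\lambda)\ell(\mathbf x)$. Cayley's hyperdeterminant of $\tilde\ell$ is
\[
\Det\ell=(ad-\Tr(bc))^2+4a\N(c)+4d\N(b)-4\Tr(b^\#c^\#).
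\]
A change of coordinates $g\in\GL(2,K)$ multiplies it by $\N(\det g)^2$; see \cite[Chapter 14]{GKZ}.

Call $\ell$ \emph{pure} if $\ell=\N(L)$ for a nonzero linear form $L$. Nonzero multiples of pure functions are pure, and $\N(X+pY)$ has $(a,b,c,d)=(1,p,p^\#,\N(p))$. \emph{Any four pure functions with distinct zeros are $\F_Q$-independent}. Indeed, if $\mathbf p_1,\dots,\mathbf p_4$ are the zeros, then only the first of the four trilinear forms is nonzero at $(\mathbf p_2,\mathbf p_3^Q,\mathbf p_4^{Q^2})$, and the same argument applies to each of the others.

Let $n(\ell)$ be the number of zeros of $\ell$ on $\PG(1,K)$. For $\ell\ne0$, define $f(\ell)$ by
\[
n(\ell)=Q^2-Q+1+Qf(\ell).
\]
The numbers $n(\ell)$ are the sizes of the hyperplane sections of the Desarguesian partial ovoid, which were studied in \cite{FKLS}. We need them in terms of $\Det$.

\begin{lemma}\label{zeros}
If $\ell$ is pure, then $f(\ell)=1-Q$. For any other $\ell\ne0$, $f(\ell)$ is the number of square roots of $\Det\ell$ in $\F_Q$.
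\end{lemma}

\begin{proof}
After a change of coordinates and a scaling, we may assume $a=1$ and $b=0$. Then $\Det\ell=d^2+4\N(c)$, and $n(\ell)$ counts the solutions of $\N(X)+\Tr(cX)+d=0$. If $c=0$, then either $d=0$ and $n(\ell)=1$, or $d\neq0$ and $n(\ell)=Q^2+Q+1$, as required.

Let $c\ne0$, and let $\varphi$ be a nontrivial additive character of $\F_Q$. For $z\in\F_Q^*$, the Davenport--Hasse theorem \cite[Theorem 5.14]{LN} gives Carlitz's formula
\[
\sum_{\N(X)=z}\varphi(\Tr X)=\sum_{x_1x_2x_3=z}\varphi(x_1+x_2+x_3),\qquad x_i\in\F_Q.
\]
Hence, for $\lambda\in\F_Q^*$,
\begin{align*}
\sum_{X\in K}\varphi\big(\lambda\N(X)+\lambda\Tr(cX)\big)&=1+\sum_{x_i\in\F_Q^*}\varphi\Big(\frac{x_1x_2x_3}{\lambda^2\N(c)}+x_1+x_2+x_3\Big)\\
&=Q\sum_{y\in\F_Q^*}\varphi\big(\lambda(y-\N(c)/y)\big).
\end{align*}
Multiplying by $\varphi(\lambda d)/Q$ and summing over $\lambda$ gives
\[
n(\ell)=Q^2-(Q-1)+Q\cdot\#\{y\in\F_Q:y^2+dy-\N(c)=0\}.\qedhere
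\]
\end{proof}

\begin{prop}\label{six}
Let $\Lambda$ be the $\F_q$-span of four $\F_Q$-independent elements of $\mathcal F$, and suppose that $\Lambda$ contains
\[
\Lambda_1=\{\gamma\N(X)+\gamma^q\N(Y):\gamma\in\F_Q\}.
\]
Then at least two points of $\PG(1,K)$ have a coordinate vector at which every $\ell\in\Lambda$ takes a value in $\F_q$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the number of such points. Fix a representative $\mathbf x$ of each point of $\PG(1,K)$. The number of $\rho\in\F_Q^*$ with $\rho\ell(\mathbf x)\in\F_q$ for all $\ell\in\Lambda$ is $q-1$ if the point is counted by $\mathcal N$, and $0$ otherwise. Let $\varphi$ be a nontrivial additive character of $\F_Q$ that is trivial on $\F_q$. Summing $\varphi(\rho\ell(\mathbf x))$ over $\ell$, $\rho$ and $\mathbf x$ gives
\[
q^4(q-1)\mathcal N=\sum_{\ell\in\Lambda}\big(Qn(\ell)-Q^3-1\big)=Q^2\sum_{\ell\ne0}f(\ell).
\]
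So $\mathcal N$ is the sum of $f$ over the points of $\PG(\Lambda)\cong\PG(3,q)$. By Lemma~\ref{zeros}, $f$ is negative only at pure points. Let $o$ be the number of pure points.

Distinct points of $\PG(\Lambda)$ are not $\F_Q$-proportional, and $\Lambda\cap\F_Q\Lambda_1=\Lambda_1$. So the pure points, together with $\N(X)$ and $\N(Y)$, have distinct zeros, and any four of these functions are independent. It follows that each of the $q+1$ planes through the line $\Lambda_1$ contains at most one pure point. It also follows that the $\binom o2$ lines joining two pure points are skew to $\Lambda_1$, and meet each other only in pure points. We have $f=2$ on $\Lambda_1$ and at the non-pure points of these lines.

\smallskip\noindent\textbf{Step 1: a plane through $\Lambda_1$ with a pure point.}
We show that the sum of $f$ over the points of such a plane outside $\Lambda_1$ is at least $-(q+1)$. Rescale $X$ and $Y$ so that the pure point is $\N(X+Y)$. Then, for some $\kappa\in\F_Q^*$, the line $\Lambda_1$ consists of the functions $\gamma\N(X)+\delta\N(Y)$ with $\delta=\gamma^q/\kappa$. The other points to be summed are
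\[
\ell_\gamma=\N(X+Y)+\gamma\N(X)+\delta\N(Y),\qquad\gamma\in\F_Q^*.
\]
We have $\Det\ell_\gamma=(\gamma\delta+\gamma+\delta)^2-4\gamma\delta$. So $f(\ell_\gamma)$ is the number of roots $\xi\in\F_Q$ of $(\xi-1)(\delta\xi-\gamma)=\gamma\delta\xi$. With $g=1/\gamma$, we find that $\sum_\gamma f(\ell_\gamma)$ counts the pairs $(\xi,g)\in\F_Q^2$ with
\[
\xi\ne0,1,\qquad \xi g-\kappa g^q=\xi/(\xi-1).
\]
Each $\xi\neq0,1$ with $\xi^{q+1}\ne\kappa^{q+1}$ gives exactly one $g$. If $\kappa^{q+1}=1$, there are $Q-q-2$ such $\xi$. Otherwise there are $Q-q-3$, and a further pair is
\[
\xi=\frac{\kappa^{q+1}-\kappa}{1-\kappa},\qquad g=\frac{1-\kappa}{2(\kappa^{q+1}-1)},
\]
for which $\xi^{q+1}=\kappa^{q+1}$. In both cases $\sum_\gamma f(\ell_\gamma)\ge Q-q-2$. Adding the value $1-Q$ at the pure point proves the claim.

\smallskip\noindent\textbf{Step 2: $o\le q$.}
Each of the $q+1-o$ planes through $\Lambda_1$ without a pure point meets the joining lines in $\binom o2$ distinct points outside $\Lambda_1$. Hence
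\[
\mathcal N\ge2(q+1)-o(q+1)+(q+1-o)\,o\,(o-1).
\]
For $o=0$ this equals $2(q+1)$. For $1\le o\le q$ we have $(q+1-o)o\ge q$, so $\mathcal N\ge q+2-o\ge2$.

\smallskip\noindent\textbf{Step 3: $o=q+1$.}
Normalize one pure point as in Step 1, and let two others be multiples of $\N(X+pY)$ and $\N(X+p'Y)$. These three functions, together with $\N(X)$ and $\N(Y)$, are dependent, while any four of the five are independent. So $p'=\lambda_1+\lambda_2p$ and $p'^\#=\lambda_1+\lambda_2p^\#$ with $\lambda_1,\lambda_2\in\F_Q^*$. Multiplying these relations gives $p+\N(p)/p\in\F_Q$. Since $K$ has degree three over $\F_Q$, this forces $p\in\F_Q$ (compare the twisted cubics in \cite{Pav}). Hence $b,c\in\F_Q$ for every $\ell\in\Lambda$.

The functions $b$, $c$ and $e=\kappa d-a^q$ vanish on $\Lambda_1$. We regard them as linear forms on $\Lambda/\Lambda_1\cong\F_q^2$ with coefficients in $\F_Q$. Let $\tilde b,\tilde c$ be obtained from $b,c$ by raising the coefficients to the $q$-th power. Every nonzero coset of $\Lambda_1$ contains a pure function, and for this function $a=b^2/c$ and $d=c^2/b$. Therefore
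\[
\kappa c^2\tilde c-b\tilde b^2=eb\tilde c.
\]
This relation between binary cubic forms holds at $q+1>3$ points, so it is an identity. The forms $b$ and $c$ are not proportional, because $c/b=p$ at the pure points. Hence $b$ divides $\tilde c$, say $\tilde c=\lambda b$, and $b,\tilde b$ are not proportional. The identity becomes $(\kappa\lambda^{2q+1}-1)\tilde b^2=\lambda eb$, so $e=0$ and $\kappa\lambda^{2q+1}=1$.

Thus every $\ell\in\Lambda$ has $c=(\lambda b)^q$ and $d=\lambda^{2q+1}a^q$. For all $X\in K^*$ we obtain
\[
\lambda^2\,\ell(X,X^{q^3}/\lambda)=\Tr_{q^2/q}\big(\lambda^2a\N(X)+\lambda b\Tr(X^\#X^{q^3})\big)\in\F_q.
\]
Hence $\mathcal N\ge q^3+1$.
\end{proof}

\begin{proof}[Solution of \eqref{goal} for $t=6$]
Write $\theta=\theta_1/\theta_0$. The linear forms $X=\theta_0P(\theta)$ and $Y=\theta_0R(\theta)$ in $(\theta_0,\theta_1)$ are independent. Put $\Lambda=\Lambda_0+\Lambda_1$, where in types I, II and III respectively $\Lambda_0$ is
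\[
\langle\N(\theta_0),\N(\theta_1)\rangle_{\F_q},\qquad\{\gamma\N(\theta_0)+\gamma^q\N(\theta_1):\gamma\in\F_Q\},\qquad\langle\N(\theta_0),\Tr(\theta_0^\#\theta_1)\rangle_{\F_q}.
\]
We check that $\Lambda$ spans a space of dimension four over $\F_Q$. In types I and II, this space contains four pure functions with distinct zeros. In type III, let $\mathbf p$ be a zero of $\theta_0$, and let $\mathbf r$ be a zero of $X$ or of $Y$. At $(\mathbf p,\mathbf p^Q,\mathbf r^{Q^2})$, the trilinear forms of $\Lambda_0$ vanish, and so does exactly one of those of $\N(X)$ and $\N(Y)$. This gives the independence.

Of the two points provided by Proposition~\ref{six}, at least one has $\rho=\N(\theta_0)\ne0$. The condition from $\Lambda_1$ is $\rho\N(R(\theta))=\rho^q\N(P(\theta))^q$. The condition from $\Lambda_0$ is
\[
\text{(I)}\ \rho,\ \rho\N(\theta)\in\F_q;\qquad\text{(II)}\ \rho\N(\theta)=\rho^q;\qquad\text{(III)}\ \rho,\ \rho\Tr(\theta)\in\F_q.
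\]
In each type these conditions imply \eqref{goal}.
\end{proof}

\end{document}
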